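\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\g}{{\bf g}}
\newcommand{\id}{{\bf 1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\hyp}[3]{\,{}_2F_1\!\left(\genfrac{}{}{0pt}{}{#1}{#2};#3\right)}

\numberwithin{equation}{section}

\begin{document}

\title[Orthogonality and Bernstein-type Inequalities]{Orthogonality, Bernstein-type Inequalities for Jacobi Polynomials and Decay of the Discrete Laguerre Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Jacobi polynomials, Bernstein-type inequalities, dispersive estimates}
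\subjclass[2020]{Primary 33C45; Secondary 42C05, 47B36}

\begin{abstract}
Koornwinder, Kostenko and Teschl derived the sharp weighted dispersive estimate for the discrete Laguerre operator from a Bernstein-type inequality for Jacobi polynomials, which they proved with a product formula on the parabolic biangle. We prove this inequality in a few lines, for all $\alpha,\beta\ge0$, using only orthogonality and the fact that the zeros lie in $(-1,1)$. The same argument gives a short proof, with a smaller constant, of their conjecture on normalized Jacobi functions, which was recently settled by Li.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha,\beta>-1$ and put $w(x)=(1-x)^\alpha(1+x)^\beta$ on $(-1,1)$. The Jacobi polynomial $P_n^{(\alpha,\beta)}$ is the polynomial of degree $n$ determined by
\begin{equation}\label{eq:orth}
\int_{-1}^1 P_n^{(\alpha,\beta)}(y)\,q(y)\,w(y)\,dy=0\quad\text{for every polynomial $q$ with $\deg q<n$}
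\end{equation}
and by $P_n^{(\alpha,\beta)}(1)=\binom{n+\alpha}{n}$. As for any weight on $(-1,1)$, its $n$ zeros are simple and lie in $(-1,1)$ \cite[Theorem 3.3.1]{sz}.

Weighted bounds for these polynomials on the whole interval are named after Bernstein, who treated the Legendre case \cite[Theorem 7.3.3]{sz}. For bounds that are uniform in the parameters, see \cite{emn,haa} and the recent paper \cite{bl}. Our subject is the inequality
\begin{equation}\label{eq:intro}
\left(\frac{1+x}{2}\right)^{\beta/2}\big|P_n^{(\alpha,\beta)}(x)\big|\le\binom{n+\alpha}{n},\qquad x\in[-1,1].
\end{equation}
For $\beta\ge0$ and $\alpha\ge\beta-\lfloor\beta\rfloor$ it is the main theorem of Koornwinder, Kostenko and Teschl \cite[Theorem 5.1]{kkt}. They used it to find the exact weighted $\ell^1\to\ell^\infty$ norm of the unitary group generated by the discrete Laguerre operator, extending the work of Kostenko and Teschl \cite{kt} on the case $\alpha=0$.

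There are three arguments for \eqref{eq:intro} in \cite{kkt}. The principal one rests on the product formula of Koornwinder and Schwartz \cite{ks} for orthogonal polynomials on the parabolic biangle, a fourfold integral against a positive measure. The second uses the addition formula for disk polynomials and requires $\beta$ to be an integer. The third combines the Sonin--P\'olya theorem with estimates for binomial coefficients, and reduces \eqref{eq:intro} to the bound $|\g_n^{(\alpha,\beta)}|\le1$ for the normalized Jacobi functions
\begin{equation}\label{eq:g}
\g_n^{(\alpha,\beta)}(x)=\left(\frac{n!\,\Gamma(n+\alpha+\beta+1)}{\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}\,
\frac{w(x)}{2^{\alpha+\beta}}\right)^{1/2}P_n^{(\alpha,\beta)}(x).
\end{equation}
For $\alpha,\beta\in\N_0$ this bound comes from the unitary representations of $\mathrm{SU}(2)$, and Haagerup and Schlichtkrull \cite{haa} refined it to
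\begin{equation}\label{eq:conj}
\big|\g_n^{(\alpha,\beta)}(x)\big|^4\le\frac{(n+1)(n+\alpha+\beta+1)}{(n+\alpha+1)(n+\beta+1)}.
\end{equation}
That \eqref{eq:conj} holds for all real $\alpha,\beta\ge0$ was conjectured in \cite[Conjecture 6.1]{kkt} and proved by Li \cite{li}, by means of a contour estimate, a Sonin function and an analysis of the first lobe of $\g_n^{(\alpha,\beta)}$. Together with the third argument of \cite{kkt}, Li's theorem gives \eqref{eq:intro} for all $\alpha,\beta\ge0$.

We show that none of these tools is needed: on the whole quadrant $\alpha,\beta\ge0$, inequality \eqref{eq:intro} follows directly from \eqref{eq:orth}. The closest earlier work is a theorem of Szeg\H{o} \cite[Theorem 7.2]{sz}. It says that for a nondecreasing weight $w$ with orthogonal polynomials $p_n$, the function $\sqrt w\,|p_n|$ is largest at the right endpoint. This is \eqref{eq:intro} for $\alpha=0$, and from it we take the idea of differentiating the weighted square and determining the sign of an integral of $p_np_n'$. We determine that sign by the subtraction used in A.~Markov's theorem on the monotonicity of zeros \cite[Theorem 6.12.1]{sz}. What we add is the observation that a \emph{decreasing} factor of the weight, here $(1-x)^\alpha$, can be divided out without spoiling the sign.

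The complete proof of \eqref{eq:intro} is in Section \ref{sec:main}, and the later sections are applications. In Section \ref{sec:g} the same lemma yields a stronger form of \eqref{eq:conj}. In Section \ref{sec:disp} we recover the dispersive estimates of \cite[Theorem 6.5]{kkt} and the norm bounds of \cite[Theorem 1.3(i),(ii)]{li}. Section \ref{sec:concl} comments on other weights. No result of \cite{kkt} or \cite{li} is used in any proof.

\subsection*{Notation}
We write $\N_0=\{0,1,2,\dots\}$, $(a)_k=a(a+1)\cdots(a+k-1)$ and $\binom{n+a}{n}=(a+1)_n/n!$. The indicator function of a set $I$ is $\id_I$. When the parameters are fixed, $P$ stands for $P_n^{(\alpha,\beta)}$.

\section{The endpoint estimate for Jacobi polynomials}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\alpha,\beta\ge0$ and $n\in\N_0$. Then
\begin{equation}\label{eq:main}
\left(\frac{1+x}{2}\right)^{\beta/2}\big|P_n^{(\alpha,\beta)}(x)\big|\le\binom{n+\alpha}{n},\qquad x\in[-1,1].
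\end{equation}
\end{theorem}

The proof needs one observation.

\begin{lemma}\label{lem:sign}
Let $\alpha,\beta>-1$. If $h\colon(-1,1)\to\R$ is nondecreasing and $hw$ is integrable, then
\[
\int_{-1}^1 h\,PP'\,w\,dy\ge0.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n\in(-1,1)$ be the zeros of $P$, so that $P'(y)=\sum_j P(y)/(y-x_j)$. Each summand is a polynomial of degree $n-1$ and hence orthogonal to $P$. In the $j$th term we may therefore subtract the constant $h(x_j)$ from $h$:
\[
\int_{-1}^1 h\,PP'\,w\,dy=\sum_{j=1}^n\int_{-1}^1\frac{h(y)-h(x_j)}{y-x_j}\,P(y)^2\,w(y)\,dy\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By continuity we may take $x\in(-1,1)$. The function $h(y)=(1-y)^{-\alpha}\id_{(x,1)}(y)$ is nondecreasing because $\alpha\ge0$, and $h(y)w(y)=(1+y)^\beta\id_{(x,1)}(y)$. Integrating the derivative of $(1+y)^\beta P(y)^2$ over $(x,1)$ gives
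\[
2^\beta P(1)^2-(1+x)^\beta P(x)^2=\beta\int_x^1(1+y)^{\beta-1}P^2\,dy+2\int_{-1}^1h\,PP'\,w\,dy.
\]
The first term on the right is nonnegative because $\beta\ge0$, and the second by Lemma \ref{lem:sign}. Since $P(1)=\binom{n+\alpha}{n}$, this is \eqref{eq:main}.
\end{proof}

The theorem is also stated in \cite{kkt} in terms of the Meixner polynomials
\[
M_n(y;b,c)=\hyp{-n,-y}{b}{1-\frac1c}=\sum_{k=0}^n\frac{(-n)_k(-y)_k}{(b)_k\,k!}\left(1-\frac1c\right)^k.
\]
Pfaff's transformation \cite[(15.8.1)]{dlmf} and the hypergeometric form of the Jacobi polynomials \cite[(4.21.2)]{sz} give
\begin{equation}\label{eq:MP}
c^nM_n(y;b,c)=\hyp{-n,b+y}{b}{1-c}=\frac{P_n^{(b-1,y-n)}(2c-1)}{P_n^{(b-1,y-n)}(1)}.
\end{equation}
So \eqref{eq:main} with $\alpha=b-1$, $\beta=y-n$ and $x=2c-1$ reads as follows.

\begin{corollary}\label{cor:meixner}
If $n\in\N_0$, $y\ge n$, $b\ge1$ and $0<c<1$, then
\[
c^{(n+y)/2}\,|M_n(y;b,c)|\le1.
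\]
\end{corollary}

\begin{remark}
Equality holds in \eqref{eq:main} at $x=1$, and neither sign condition can be dropped. For $-1<\beta<0$ the left-hand side is unbounded near $x=-1$. For $-1<\alpha<0$ we have $|P_1^{(\alpha,0)}(-1)|=1>1+\alpha$.
\end{remark}

\section{Bounds for the normalized Jacobi functions}\label{sec:g}

Applied on $(-1,x)$ instead of $(x,1)$, Lemma \ref{lem:sign} controls the functions \eqref{eq:g}.

\begin{theorem}\label{thm:g}
Let $n\in\N_0$ and $\beta\ge0$.
\begin{enumerate}
\item[(i)] If $\alpha\ge0$, then
\begin{equation}\label{eq:g4}
\big|\g_n^{(\alpha,\beta)}(x)\big|^4\le\frac{2n+1}{2n+1+2\min(\alpha,\beta)},\qquad x\in[-1,1].
\end{equation}
In particular, \eqref{eq:conj} holds.
\item[(ii)] If $-1<\alpha\le0$, then $\big|\g_n^{(\alpha,\beta)}(x)\big|^2\le\big(\frac{1-x}{2}\big)^{\alpha}$ for $x\in[-1,1)$.
\end{enumerate}
\end{theorem}

Put $N=2n+\alpha+\beta+1$ and $G=(\g_n^{(\alpha,\beta)})^2=\kappa P^2w$, where $\kappa>0$ is the constant read off from \eqref{eq:g}. The formula for the $L^2$ norm of $P$ \cite[(4.3.3)]{sz} says that $\int_{-1}^1G\,dy=2/N$. We also need the following moment, which Li \cite[Lemma 5.1]{li} computes from Rodrigues' formula and uses for the same purpose.

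\begin{lemma}\label{lem:moment}
If $\alpha>-1$ and $\beta>0$, then $\int_{-1}^1\frac{\beta}{1+y}\,G\,dy=1$. If $\alpha,\beta>0$, then also $\int_{-1}^1\frac{\alpha}{1-y}\,G\,dy=1$.
\end{lemma}

\begin{proof}
The function $(1-y)G$ vanishes at $\pm1$, and its derivative is
\[
\Big(\frac{2\beta}{1+y}-\alpha-\beta-1\Big)G+2\kappa(1-y)PP'w.
\]
Since $(1-y)P'+nP$ has degree less than $n$, the last term integrates to $-2n\int G\,dy$. Hence $\int\frac{2\beta}{1+y}G\,dy=N\int G\,dy=2$. The second identity follows on replacing $y$ by $-y$ and interchanging $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}]
By continuity in $x$ and in the parameters, we may assume that $x\in(-1,1)$ and $\beta>0$, and in (i) also that $\alpha>0$.

(i) Let $\av{f}=\frac N2\int_{-1}^1fG\,dy$, which is the average of $f$ with respect to a probability measure, and set
\[
a(y)=\frac{2\beta}{N(1+y)},\qquad b(y)=\frac{2\alpha}{N(1-y)}.
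\]
Then $\av a=\av b=1$ by Lemma \ref{lem:moment}, and $G'=\frac N2(a-b)G+2\kappa PP'w$. Lemma \ref{lem:sign} with $h=-\id_{(-1,x)}$ gives $\int_{-1}^xPP'w\,dy\le0$. As $G(-1)=0$, it follows that
\begin{equation}\label{eq:tv}
G(x)\le\frac N2\int_{-1}^x(a-b)G\,dy\le\av{\max(a-b,0)}=\tfrac12\av{|a-b|}.
\end{equation}
The right-hand side is at most $\frac12\av{a+b}=1$, so we already have $|\g_n^{(\alpha,\beta)}|\le1$.

For the refinement put $\gamma=\min(\alpha,\beta)$. We use the inequality $\av f\av{1/f}\ge1$, valid for $f>0$. It gives $\av{1/a}\ge1$ and $\av{1/b}\ge1$. Since $\beta/a+\alpha/b=N$ identically,
\[
\gamma\av{\frac1a+\frac1b-2}\le\beta\av{\frac1a-1}+\alpha\av{\frac1b-1}=2n+1.
\]
Taking $f=1/a+1/b$ we obtain $\av{\frac{ab}{a+b}}\ge\frac{\gamma}{2n+1+2\gamma}$. Now \eqref{eq:tv} and the Cauchy--Schwarz inequality yield
\[
G(x)^2\le\frac14\av{a+b}\av{\frac{(a-b)^2}{a+b}}=1-2\av{\frac{ab}{a+b}}\le\frac{2n+1}{2n+1+2\gamma},
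\]
which is \eqref{eq:g4}. Finally, \eqref{eq:conj} follows from
\[
\frac{2n+1}{2n+1+2\gamma}\le\frac{n+1}{n+1+\gamma}\le\frac{n+1}{n+1+\gamma}\cdot\frac{n+1+\alpha+\beta}{n+1+\max(\alpha,\beta)}.
\]

(ii) The function $\rho(y)=\big(\frac{1-y}{2}\big)^{-\alpha}$ is nonincreasing and $0<\rho\le1$, so $h=-\rho\,\id_{(-1,x)}$ is nondecreasing. Since $\rho G$ is a constant multiple of $(1+y)^\beta P^2$, Lemmas \ref{lem:sign} and \ref{lem:moment} give
\[
\rho(x)G(x)=\int_{-1}^x\frac{\beta}{1+y}\,\rho\,G\,dy-2\kappa\int_{-1}^1h\,PP'\,w\,dy\le1.\qedhere
\]
\end{proof}

\begin{remark}
For $\alpha,\beta>0$ the constant in \eqref{eq:g4} is strictly smaller than the one in \eqref{eq:conj}. Li also proves a bound below $1$ that does not depend on $n$ \cite[Theorem 1.2]{li}. That bound does not follow from \eqref{eq:g4}.
\end{remark}

\section{Decay of the discrete Laguerre evolution}\label{sec:disp}

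For $\alpha>-1$ the discrete Laguerre operator acts in $\ell^2(\N_0)$, on its maximal domain, by
\[
(H_\alpha u)_n=\sqrt{n(n+\alpha)}\,u_{n-1}+(2n+1+\alpha)u_n+\sqrt{(n+1)(n+1+\alpha)}\,u_{n+1},
\]
with $u_{-1}=0$. It is self-adjoint by Carleman's criterion. Put $\sigma_\alpha(n)=\binom{n+\alpha}{n}^{1/2}$. By the recurrence and orthogonality relations for the Laguerre polynomials \cite[(5.1.10), (5.1.1)]{sz}, the orthonormal polynomials of $H_\alpha$ are $(-1)^nL_n^{(\alpha)}/\sigma_\alpha(n)$, and its spectral measure is $d\nu=\lambda^\alpha\E^{-\lambda}d\lambda/\Gamma(\alpha+1)$ on $(0,\infty)$. The spectral theorem for Jacobi matrices \cite[Chapter 2]{te} then gives
\begin{equation}\label{eq:spec}
\E^{-\I tH_\alpha}(n,m)=\frac{(-1)^{n+m}}{\sigma_\alpha(n)\sigma_\alpha(m)}\,I_{n,m},\qquad
I_{n,m}=\int_0^\infty\E^{-\I t\lambda}L_n^{(\alpha)}L_m^{(\alpha)}\,d\nu.
\end{equation}
The next formula is \cite[Theorem 3.1 and Remark 3.2]{kkt}. We include the standard computation with generating functions.

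\begin{lemma}\label{lem:kernel}
Let $\alpha>-1$, $t\in\R\setminus\{0\}$ and $c=t^2/(1+t^2)$. For all $n,m\in\N_0$,
\begin{equation}\label{eq:kernel}
\frac{\big|\E^{-\I tH_\alpha}(n,m)\big|}{\sigma_\alpha(n)\sigma_\alpha(m)}=(1+t^2)^{-\frac{1+\alpha}{2}}\,c^{\frac{n+m}{2}}\,\big|M_n(m;\alpha+1,c)\big|.
\end{equation}
\end{lemma}

\begin{proof}
Put $b=\alpha+1$ and $q=\I t/(1+\I t)$. We use $\sum_nL_n^{(\alpha)}(\lambda)u^n=(1-u)^{-b}\E^{-\lambda u/(1-u)}$ \cite[(5.1.9)]{sz}. For $|u|,|v|\le1/5$ the product of two such functions is $O(\E^{\lambda/2})$ uniformly, so its Taylor coefficients in $u,v$ may be computed under the integral sign. For small $u,v$ this gives
\begin{align*}
\sum_{n,m}I_{n,m}u^nv^m&=\big(1-uv+\I t(1-u)(1-v)\big)^{-b}\\
&=(1+\I t)^{-b}\big((1-qu)(1-qv)-(1-q)^2uv\big)^{-b}\\
&=(1+\I t)^{-b}\sum_{k\ge0}\frac{(b)_k}{k!}\,\frac{(1-q)^{2k}(uv)^k}{(1-qu)^{b+k}(1-qv)^{b+k}}.
\end{align*}
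The coefficient of $u^n$ in $u^k(1-qu)^{-b-k}$ is $\sigma_\alpha(n)^2(-1)^kq^{n-k}(-n)_k/(b)_k$. Moreover, $(1-q)^2/q^2=-t^{-2}=1-1/c$. Hence
\[
I_{n,m}=(1+\I t)^{-b}\,\sigma_\alpha(n)^2\sigma_\alpha(m)^2\,q^{n+m}\,M_n(m;b,c),
\]
and \eqref{eq:kernel} follows from \eqref{eq:spec} and $|q|^2=c$.
\end{proof}

For a positive sequence $\sigma$, let $\ell^1(\sigma)$ and $\ell^\infty(\sigma^{-1})$ carry the norms $\sum_n\sigma(n)|u_n|$ and $\sup_n|u_n|/\sigma(n)$. The norm of a matrix $K$ from the first space to the second is $\sup_{n,m}|K(n,m)|/(\sigma(n)\sigma(m))$.

\begin{theorem}\label{thm:decay}
Let $t\in\R$. If $\alpha\ge0$, then
\begin{align}
\|\E^{-\I tH_\alpha}\|_{\ell^1(\sigma_\alpha)\to\ell^\infty(\sigma_\alpha^{-1})}&=(1+t^2)^{-\frac{1+\alpha}{2}},\label{eq:d1}\\
\|\E^{-\I tH_\alpha}\|_{\ell^1\to\ell^\infty}&\le(1+t^2)^{-\frac12}.\label{eq:d2}
\end{align}
If $-1<\alpha\le0$, then
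\begin{equation}\label{eq:d3}
\|\E^{-\I tH_\alpha}\|_{\ell^1\to\ell^\infty}=(1+t^2)^{-\frac{1+\alpha}{2}}.
\end{equation}
\end{theorem}

\begin{proof}
The case $t=0$ is clear, since $\sigma_\alpha(n)\ge\sigma_\alpha(0)=1$ for $\alpha\ge0$. Let $t\ne0$. The kernel is symmetric, so it suffices to consider $m\ge n$. The entry $n=m=0$ in \eqref{eq:kernel} gives the lower bounds in \eqref{eq:d1} and \eqref{eq:d3}. Corollary \ref{cor:meixner}, inserted in \eqref{eq:kernel}, gives the upper bound in \eqref{eq:d1}. By \eqref{eq:MP} and \eqref{eq:g}, formula \eqref{eq:kernel} can be rewritten as
\[
\big|\E^{-\I tH_\alpha}(n,m)\big|=(1+t^2)^{-1/2}\,\big|\g_n^{(\alpha,m-n)}(x)\big|,\qquad \frac{1-x}{2}=\frac1{1+t^2}.
\]
The upper bounds in \eqref{eq:d2} and \eqref{eq:d3} are now parts (i) and (ii) of Theorem \ref{thm:g}.
\end{proof}

\section{Conclusions}\label{sec:concl}

Section \ref{sec:main} uses nothing about the Jacobi weight except that it is an increasing function times a decreasing one. Indeed, let $w=uv$ be any weight on $(-1,1)$ with $u\ge0$ nondecreasing and absolutely continuous on $[-1,1]$, and $v>0$ nonincreasing. Let $p_n$ be its orthogonal polynomials. The proof of Lemma \ref{lem:sign} applies unchanged, and with $h=\id_{(x,1)}/v$ it gives
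\[
u(1)p_n(1)^2-u(x)p_n(x)^2=\int_x^1u'p_n^2\,dy+2\int_{-1}^1h\,p_np_n'\,w\,dy\ge0.
\]
The case $v\equiv1$ is Szeg\H{o}'s theorem for such weights, and the case $u=(1+y)^\beta$, $v=(1-y)^\alpha$ is Theorem \ref{thm:main}. This explains why the natural range for \eqref{eq:intro} is the quadrant $\alpha,\beta\ge0$, with no condition on the fractional part of $\beta$.

\end{document}
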